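\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\CH}{{\rm CH}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Nm}{{\rm Nm}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\hK}{\widehat{K}^M}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{{\rm d}}
\newcommand{\vv}{{\rm v}}

\begin{document}
\title[Presentations of Milnor $K$-groups]{Geometric presentations of Milnor $K$-groups of truncated polynomial rings via rational curves and commuting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

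\begin{abstract}
We give a short proof of J. Park's presentations of the improved Milnor $K$-groups of $k[t]/(t^{m+1})$, and of their relative groups, by algebraic cycles over a henselian discrete valuation ring. The field $k$ is arbitrary. All relations between cycles come from one lemma on rational curves, and congruences of cycles are treated by reducing commuting matrices modulo $t^{m+1}$. For the ideals $(t^r)$ with $r\geq 2$, the original definition of the cycle group makes the statement false, and we prove it with a corrected definition.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and the results}
By Nesterenko--Suslin \cite{NS} and Totaro \cite{To}, the Milnor $K$-group $K^M_n(k)$ of a field is the higher Chow group $\CH^n(k,n)$. One would like a similar description for the rings $k_N:=k[t]/(t^N)$. Park--\"Unver \cite{PU} gave one in characteristic $0$, using cycles over $k[[t]]$ taken modulo $t^N$, and Park \cite{P21} studied a variant on formal schemes. In \cite{P}, Park introduced \emph{dominant} cycles ($\dd$-cycles) and \emph{strict vanishing} cycles ($\vv$-cycles) and stated the following theorem, of which we give a new proof.

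\begin{thm}\label{thm:main}
Let $k$ be any field and $m,n\geq1$. Let $X=\Spec A$, where the $k$-algebra $A$ is a henselian discrete valuation ring with residue field $k$. Sending a symbol to its graph gives isomorphisms
\begin{enumerate}
\item $\hK_n(k_{m+1})\simeq\CH^n_{\dd}(X/(m+1),n)$,
\item $\hK_n(k_{m+1},(t^r))\simeq\CH^n_{\vv,\geq r}(X/(m+1),n)$ for $1\leq r\leq m+1$.
\end{enumerate}
\end{thm}

In (1), and in (2) for $r=1$, the groups are those of \cite{P}. \emph{For $r\geq2$ the definition has to be corrected.} In \cite[\S3.6]{P}, a cycle $Z$ has order $\geq r$ if $Z\times_X\Spec(A/t^r)$ is empty. This condition does not depend on $r$, so neither does the resulting group. But $\hK_1(k_{m+1},(t^r))$ is nonzero for $r=1$ and zero for $r=m+1$. We use Definition \ref{defn:order} instead.

As in \cite{P}, there is an application to norms.

\begin{cor}\label{cor:norm}
Every finite field extension $k'/k$ induces norm maps $\hK_n(k'_{m+1})\to\hK_n(k_{m+1})$. They preserve the relative groups of the ideals $(t^r)$ and are transitive in towers.
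\end{cor}

\subsection{Outline of the argument}
The method of \cite{P} moves two congruent cycles to graphs simultaneously, preserving the congruence at each step. It uses compactified projections, triangular systems of equations and a lexicographic induction (on which see Remark \ref{remk:compare}). We need none of these, because we treat moving and congruence separately.

In \S\ref{sec:curves} we ignore congruences, and show that restriction to the generic fiber identifies $\CH^n_\dd(X,n)$ with $\hK_n(A)$. The same proof handles $\vv$-cycles. The reduction of degree and the Sylow argument there are those of Bass--Tate \cite{BT} and Kato \cite{Ka}. The use of explicit curves follows Totaro \cite{To}, and general position arguments of this kind over local rings go back to Gabber and \cite{EM}, \cite{Ke09}.

In \S\ref{sec:presentation} we view a cycle as a free $A$-module with $n$ commuting automorphisms. Such a module has a class in Quillen's $K_n(A)$, as in Grayson \cite{Gr}, and this class commutes with reduction modulo $t^N$. It remains to see that the relative Milnor group of $k_N$ injects into $K_n(k_N)$. We prove this by lowering $n$ to $2$ with a residue map, a tool due to Kato \cite{Ka}. For comparisons of Milnor and Quillen groups as pro-systems in $N$, see Morrow \cite{Mo} and Gupta--Krishna \cite{GK}. The statement for fixed $N$ is close to the computations of Bloch \cite{Bl} and Hesselholt--Madsen \cite{HM} and may be known to experts.

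The results we quote are stated in \S\ref{sec:recollection}. Beyond what \cite{P} quotes, they are formal properties of Quillen $K$-theory and the classical description of the unit filtration of $K_n^M(k((t)))$. No result of \cite{P} is used.

\medskip
\noindent\textbf{Conventions.} Throughout, $A$ is a henselian discrete valuation ring containing a field, with maximal ideal $I=(t)$, residue field $k$ and fraction field $F$, and $X=\Spec A$. Wherever $k_N$ appears, $A$ is a $k$-algebra, so that $A/I^N=k_N$. For $L/F$ finite, the valuation ring $O_L$ is again a henselian discrete valuation ring, with residue field $k_L$. It need not be finite over $A$. The sign $\equiv$ means congruence modulo the maximal ideal. Relative Milnor groups are kernels of reduction maps.

\section{Recollection of results on $K$-theory}\label{sec:recollection}

\subsection{Milnor $K$-groups}
For a local ring $R$, the ring $K^M_*(R)$ is the tensor algebra of $R^\times$ modulo the ideal generated by the $a\otimes(1-a)$ with $a,1-a\in R^\times$. We write $\hK_*(R)$ for the improved groups of Gabber and Kerz, and $K_*(R)$ for Quillen's groups.

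\begin{thm}[{Kerz \cite[Proposition 10, Theorem 13]{Ke10}}]\label{thm:Kerz}
The map $K_n^M(R)\to\hK_n(R)$ is surjective. It is bijective if $R$ is a field or has infinite residue field. For $n\leq2$ we have $\hK_n(R)=K_n(R)$. The map $\hK_n(A)\to K^M_n(F)$ is injective.
\end{thm}

Thus $\hK_n(A)$ is the subgroup of $K_n^M(F)$ generated by symbols of units. This subgroup is the kernel of the tame symbol $\partial_F$, and its reduction map to $K_n^M(k)$ is $\xi\mapsto\partial_F(\{t\}\xi)$. For these facts and the standard properties of the norms $\Nm$ of fields, see \cite[\S\S7.1--7.4]{GS}.

\begin{lem}\label{lem:norm}
Let $L/F$ be finite and $a\in(O_L^\times)^n$. Then $\Nm_{L/F}\{a\}$ lies in $\hK_n(A)$, and its reduction is $\frac{[L:F]}{[k_L:k]}\Nm_{k_L/k}\{\bar a\}$.
\end{lem}

\begin{proof}
Let $\delta$ be the length of the local Artin ring $L\otimes_F\widehat F$, whose residue field is the completion $\widehat L$. Tame symbols commute with norms for complete fields. By base change to $\widehat F$ we get $\partial_F\Nm_{L/F}=\delta\,\Nm_{k_L/k}\partial_L$. Apply this to $\{a\}$ and to $\{t\}\{a\}$, and use $[L:F]=\delta\ord_L(t)[k_L:k]$.
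\end{proof}

\subsection{The unit filtration}
For $i\geq1$, let $U^i\subset K^M_n(F)$ be generated by the symbols with an entry in $1+I^i$. Let $V^i\subset U^i$ be generated by those whose other entries are units. For $i\geq2$ and $f\in A$,
\begin{equation}\label{eqn:DS}
\{1+ft^i,t\}=\Bigl\{\frac{1+ft^i}{1+ft^{i-1}},\ \frac{t-1}{1+ft^{i-1}}\Bigr\}.
\end{equation}
Indeed, for $f\neq0$ put $y=-ft^{i-1}$ and $w=(1-ty)/(1-y)$. Then $1-w=y(t-1)/(1-y)$, so the right side is $-\{w,y\}=-\{1-ty,y\}=\{1-ty,t\}$. In particular $U^i\subset V^{i-1}$.

Let $\Omega^q=\Omega^q_{k/\mathbb Z}$, $B_0=0$ and $Z_0=\Omega^q$. In characteristic $p$, let $C$ be the Cartier operator, and for $D\in\{B,Z\}$ and $s\geq1$ put
$$D_s=\{\omega:\ d\omega=0,\ C\omega\in D_{s-1}\}.$$
Let $s(i)$ be the $p$-adic valuation of $i$. In characteristic $0$ put $s(i)=0$ and $p^0=1$.

\begin{thm}[Graham \cite{Gra}, Bloch \cite{Bl}, Kato \cite{Ka}]\label{thm:gr}
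Let $F=k((t))$, $i\geq1$ and $s=s(i)$. The rule
$$f\,d\log b_1\wedge\dots\wedge d\log b_q\mapsto\{b_1,\dots,b_q\}\,\varepsilon(f)$$
defines isomorphisms
\begin{align*}
\Omega^{n-1}/B_s&\simeq V^i/U^{i+1}, &&\text{with }\varepsilon(f)=\{1+ft^i\},\\
\Omega^{n-2}/Z_s&\simeq U^i/V^i, &&\text{with }\varepsilon(f)=\{1+ft^i,t\}.
\end{align*}
\end{thm}

See also \cite[\S15.0]{Na}. In characteristic $p$, that reference presents $U^i/U^{i+1}$ as the quotient of $\Omega^{n-1}/B_s\oplus\Omega^{n-2}/B_s$ by the elements $(C^{-s}d\omega,\pm(i/p^s)C^{-s}\omega)$. This gives the form above, because $C^{-s}$ maps $\Omega^{n-2}$ isomorphically onto $Z_s/B_s$.

\begin{lem}\label{lem:kernel}
We have $\hK_n(k_N)=\hK_n(A)/V^N$. This group is zero if $k$ is finite and $n\geq2$.
\end{lem}

\begin{proof}
Units and Steinberg relations lift from $k_N$ to $A$. This settles the case where $k$ is infinite or $n=1$. Let $k$ be finite and $n\geq2$. Then $K_n^M(k)=0$, so $\hK_n(A)=V^1$. By density, $K_n^M(F)/U^{N+1}$ has the same generators and relations as the corresponding group for $\widehat F$. All quotients in Theorem \ref{thm:gr} vanish, so $V^1=V^N$. As $\hK_n(A)$ surjects onto $\hK_n(k_N)$, both sides are zero.
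\end{proof}

\subsection{Quillen $K$-groups}\label{sec:Quillen}
We use products, transfers, additivity and localization sequences \cite[Chapter V]{We}, \cite{TT}, with two standard consequences.

First, products define a map $K_n^M(R)\to K_n(R)$, which for fields takes norms to transfers. Indeed, norms of simple extensions are defined by Weil reciprocity on $\PP^1$, which transfers also satisfy.

Second, if $A$ is a $k$-algebra then $K_n(A)\to K_n(F)$ is injective. Indeed, $K_n(A)\to K_n(k)$ is split surjective and $[A/I]=0$ in $K_0(A)$, so the transfer $K_n(k)\to K_n(A)$ vanishes by the projection formula.

\section{The cycle groups and the regulator}

\subsection{The $\dd$-cycles and $\vv$-cycles}
Let $\square=\PP^1\setminus\{1\}$. A \emph{face} of $(\PP^1)^j$ is obtained by setting some of the coordinates $y_i$, possibly none, equal to $0$ or $\infty$.

\begin{defn}[{\cite[\S\S3.4, 3.5, 3.7]{P}}]
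Let $Z\subset X\times\square^j$ be an integral closed subscheme of codimension $n$, with closure $\overline Z\subset X\times(\PP^1)^j$. It is a \emph{$\dd$-cycle} if $\overline Z$ meets $X\times\Phi$ and $\Spec k\times\Phi$ properly for each face $\Phi$. It is a \emph{$\vv$-cycle} if, in addition, the special fiber of $\overline Z$ lies in $\bigcup_i\{y_i=1\}$.

For $*\in\{\dd,\vv\}$, the group $\CH^n_*(X,n)$ is the free abelian group on the $*$-cycles with $j=n$, modulo the cubical boundaries of those with $j=n+1$. The group $\CH^n_*(X/N,n)$ is its quotient by the differences $Z_1-Z_2$ of integral $*$-cycles whose closures have the same restriction to $\Spec(A/I^N)$.
\end{defn}

An alternative description of the last relation in \cite{P} is covered in Remark \ref{remk:algebras}. Our replacement for the order of vanishing is the following.

\begin{defn}\label{defn:order}
An integral $\vv$-cycle $Z\subset X\times\square^n$ has \emph{order $\geq r$} if $\mathcal O(\overline Z)/t^r$ has a finite filtration by ideals such that each graded piece is free over $k_r$ and is killed by some $y_i-1$. We let $\CH^n_{\vv,\geq r}(X/N,n)$ be the subgroup of $\CH^n_\vv(X/N,n)$ generated by these cycles.
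\end{defn}

A composition series shows that every $\vv$-cycle has order $\geq1$, so for $r=1$ this is Park's group. A graph $\{y_1=a_1,\dots,y_n=a_n\}$ with some $a_i\in1+I^r$ has order $\geq r$, as intended in \cite{P}.

\subsection{Passing to the generic fiber}
For a closed subscheme $Y\subset\square_F^j$, let $R(Y)\subset\PP^1(\bar k)^j$ be the set of reductions of the $\overline F$-points of its closure in $(\PP_F^1)^j$.

\begin{lem}\label{lem:criterion}
For $j=n,n+1$, the integral $\dd$-cycles are the closures of the integral $Y\subset\square^j_F$ of dimension $j-n$ with the following property.
\begin{itemize}
\item If $j=n$, no point of $R(Y)$ has a coordinate in $\{0,\infty\}$.
\item If $j=n+1$, only finitely many points of $R(Y)$ have such a coordinate, and none has two.
\end{itemize}
The $\vv$-cycles are those for which, moreover, each point of $R(Y)$ has a coordinate equal to $1$.
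\end{lem}

\begin{proof}
The condition for $\Phi=(\PP^1)^j$ says that $Z$ dominates $X$. Then $\overline Z$ is flat and proper over $X$, so its special fiber has dimension $j-n$ and has $R(Y)$ as its set of $\bar k$-points. The stated property says that this fiber meets the faces properly. By semicontinuity of fiber dimension, the generic fiber then does too.
\end{proof}

Fix $*\in\{\dd,\vv\}$ and write $\CH(L)=\CH^n_*(\Spec O_L,n)$. The conditions of Lemma \ref{lem:criterion} involve only geometric points and are invariant under conjugation. So, for $L/F$ finite, pull-back and push-forward on generic fibers give maps $\CH(F)\to\CH(L)\to\CH(F)$, whose composite is $[L:F]$.

Call $a\in(O_L^\times)^n$ \emph{admissible} if $*=\dd$, or if $*=\vv$ and some $a_i\equiv1$. Let $[a]_L\in\CH(F)$ be the push-forward of the $L$-point $a$, understood to be zero if some $a_i=1$. These classes generate $\CH(F)$. The classes $[a]:=[a]_F$ are the \emph{graphs}.

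Restriction to the generic fiber, followed by the isomorphism of \cite{NS} and \cite{To}, defines the \emph{regulator}
$$\rho:\CH(F)\to\CH^n(F,n)\simeq K^M_n(F),\qquad\rho[a]_L=\Nm_{L/F}\{a\}.$$
It commutes with pull-back.

\section{Rational curves and the graph cycles}\label{sec:curves}

\subsection{One family of relations}

\begin{lem}\label{lem:curve}
For $0\leq i\leq n$ let $f_i=g_i/h_i$, where $g_i,h_i$ are binary forms over $A$ of equal degree. Suppose that the reductions $\bar g_i\bar h_i$ are nonzero, and that no two of them have a common zero in $\PP^1(\bar k)$. If $*=\vv$, suppose also:
\begin{equation}\label{eqn:v}
\text{for each $\xi\in\PP^1(\bar k)$ there is an $i$ with $\bar g_i(\xi)=\bar h_i(\xi)\neq0$.}
\end{equation}
Then in $\CH(F)$, with $x$ running over the zeros and poles of $f_i$ on $\PP^1_F$,
$$\sum_{i=0}^n(-1)^i\sum_x\ord_x(f_i)\,\bigl[f_0(x),\dots,\widehat{f_i(x)},\dots,f_n(x)\bigr]_{F(x)}=0.$$
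\end{lem}

\begin{proof}
We may assume that some $f_i$ is nonconstant and that none is identically $1$. Up to sign, the sum is the boundary of the push-forward of $\PP^1_F$ by $(f_0,\dots,f_n)$, restricted to $\square_F^{n+1}$. We check Lemma \ref{lem:criterion} for this curve.

Let $x\in\PP^1(\overline F)$ reduce to $\xi$. Then $f_i(x)$ reduces to $\bar g_i(\xi)/\bar h_i(\xi)\in\bar k^\times$, unless $\bar g_i\bar h_i(\xi)=0$. This exception occurs for only finitely many $\xi$, and for at most one $i$ at each $\xi$. So the curve defines a $\dd$-cycle, and \eqref{eqn:v} makes it a $\vv$-cycle.
\end{proof}

\subsection{Relations among graphs}

\begin{prop}\label{prop:relations}
If $k$ is infinite, $\rho$ is injective on the subgroup generated by the graphs.
\end{prop}

\begin{proof}
For units $a,b,c$ of $A$, apply Lemma \ref{lem:curve} to
$$\Bigl(x,\frac{(x-a)(x-b)}{(x-1)(x-ab)}\Bigr),\qquad\Bigl(x,a,\frac{x-b}{x-1}\Bigr),\qquad\Bigl(\frac{x-a}{x-b},\frac xb,\frac{1-x}{1-cx}\Bigr),$$
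where in the third case $a,b,ca,cb\not\equiv1$. Each tuple is padded on either side by constant units, which we omit from the notation. We obtain
\begin{gather}
[ab]=[a]+[b],\label{eqn:R1}\\
[a,b]=-[b,a],\label{eqn:R2}\\
\Bigl[\frac ab,\frac{1-a}{1-ca}\Bigr]+\Bigl[\frac{1-a}{1-b},\frac1b\Bigr]-\Bigl[\frac{1-ca}{1-cb},\frac1{cb}\Bigr]=0.\label{eqn:R3}
\end{gather}
For $*=\vv$ we need \eqref{eqn:v}. It holds whenever a padding constant is $\equiv1$. It also holds for \eqref{eqn:R1} if $a\equiv b\equiv1$, for \eqref{eqn:R2} if $a\equiv1$ or $b\equiv1$, and for \eqref{eqn:R3} if $a\equiv b$.

Suppose that $\rho$ kills a combination of graphs. By Theorem \ref{thm:Kerz}, the corresponding element of $(A^\times)^{\otimes n}$ is a combination of Steinberg tensors. This identity holds in $G^{\otimes n}$, where $G=k_1^\times\times(1+I)$ for some infinite subfield $k_1\subset A$. Indeed, only finitely many units are involved, and by Hensel's lemma a subfield of $k$ lifts to $A$ if it is finitely generated or algebraic over the prime field.

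There is a homomorphism $\gamma:G^{\otimes n}\to\CH(F)$ with $\gamma(a_1\otimes\dots\otimes a_n)=[a]$ for all admissible $a$. For $*=\dd$ this is \eqref{eqn:R1}. For $*=\vv$, decompose $G^{\otimes n}$ into the $2^n$ tensor products of copies of $k_1^\times$ and $1+I$. Define $\gamma$ as zero on $(k_1^\times)^{\otimes n}$, and as $[\,\cdot\,]$ on the other summands, where it is multilinear by \eqref{eqn:R1}. If $a_i\equiv1$, expanding the other entries by \eqref{eqn:R1} gives $\gamma(a_1\otimes\dots\otimes a_n)=[a]$. In both cases $\gamma$ is antisymmetric by \eqref{eqn:R2}.

It remains to show that
$$S(a):=\gamma(\cdots\otimes a\otimes(1-a)\otimes\cdots)$$
vanishes for $a\in G$ with $a\not\equiv1$. We may assume that each padding constant lies in $k_1^\times$ or in $1+I$. Put $H=1+I$ if $*=\vv$ and all of them lie in $k_1^\times$, and $H=G$ otherwise. Expanding \eqref{eqn:R3} gives
$$S(a)-S(b)=S(ca)-S(cb)\qquad\text{whenever }a/b\in H.$$
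As $k_1$ is infinite, it follows that $S(a)-S(b)=\chi(a/b)$ for a homomorphism $\chi:H\to\CH(F)$. If $H\neq G$, then $S$ vanishes on elements of $k_1$, and extending $\chi$ by zero on $k_1^\times$ makes this formula valid for all $a,b$.

Antisymmetry gives $S(1-a)=-S(a)$, so $\chi$ kills $\frac ab\cdot\frac{1-a}{1-b}$. If $u,w\in G$ and $1,u,w$ have distinct residues, then $b=(1-w)/(u-w)$ and $a=ub$ make this product equal to $uw$. Every element of $G$ is such a product $uw$. Hence $\chi=0$, so $S$ is a constant $\sigma$, and $2\sigma=0$. Finally, for $a\not\equiv\pm1$, multilinearity gives $\sigma=S(a^2)=2S(a)+2S(-a)=0$.
\end{proof}

\subsection{Reduction to graphs}

\begin{lem}\label{lem:monogenic}
Let $k$ be infinite and $L=F(\theta)$ with $\theta$ integral over $A$. If $a\in(A[\theta]^\times)^n$ is admissible, then $[a]_L$ is a combination of graphs.
\end{lem}

\begin{proof}
We use induction on $d=[L:F]$, and may assume $d\geq2$. If $*=\vv$, say that $a_1\equiv1$; the construction is the same for any other index. We choose forms $g_i,h_i$ for Lemma \ref{lem:curve}.

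Identify the local ring $B=A[\theta]$ with the polynomials over $A$ of degree $<d$, regarded as binary forms of degree $d-1$. Let $g_1$ and $h_1$ correspond to $a_1$ and $1$. Let $g_0$ be the minimal polynomial of $\theta$. Choose a reducible monic polynomial $h_0$ of degree $d$ as follows. If $\bar g_0$ is reducible, lift a factorization of it, so that $\bar h_0=\bar g_0$. Otherwise take $h_0=(x-c)^d$ with $\bar g_1(\bar c)\neq0$. Since $a_1$ is a unit, $\bar g_0\bar h_0$ and $\bar g_1\bar h_1$ have no common zero.

For $i=2,\dots,n$ in turn, choose $h_i\in B$ and put $g_i=a_ih_i\in B$, so that $\bar g_i\bar h_i$ vanishes at no zero of the earlier reduced forms. This is possible because it only requires $\bar h_i$ to avoid finitely many proper $k$-subspaces of $B/IB$.

For $*=\vv$, condition \eqref{eqn:v} holds. If $\bar g_0$ is reducible, take $i=1$ at its roots and $i=0$ elsewhere. If $\bar g_0$ is irreducible, then $\bar g_1=\bar h_1$, and we take $i=0$ at $\infty$ and $i=1$ elsewhere.

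The relation of Lemma \ref{lem:curve} now expresses $[a]_L$ through classes $[b]_{F(x)}$, where $x$ is a zero of $h_0$ or of some $g_i,h_i$ with $i\geq1$. These points have degree $<d$. The entries of $b$ are units of $A[x]$ if $x$ is integral, and of $A[1/x]$ otherwise. So the induction hypothesis applies.
\end{proof}

\begin{lem}\label{lem:prime}
If $[L:F]$ is prime, any finitely many units of $O_L$ are units of a subring $A[\theta]\subset O_L$ with $F(\theta)=L$.
\end{lem}

\begin{proof}
The product of the ramification index and the residue degree divides $[L:F]$. If it equals $[L:F]$, then $O_L$ is generated by a uniformizer or by a lift of a generator of $k_L$. Otherwise it is $1$, and $A$ is dense in $O_L$. Take $\theta\in O_L\setminus A$ and write $\theta=c_j+t^j\theta_j$ with $c_j\in A$ and $\theta_j\in O_L$. If $g\in F[x]$ and $g(\theta)\in O_L$, then $g(c_j+t^jx)\in A[x]$ for large $j$. So for large $j$, the ring $A[\theta_j]$ contains the given units and their inverses.
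\end{proof}

\begin{thm}\label{thm:untruncated}
For $X$ as in Theorem \ref{thm:main}, $\rho$ gives isomorphisms
$$\CH^n_\dd(X,n)\simeq\hK_n(A),\qquad\CH^n_\vv(X,n)\simeq\hK_n(A,I)=V^1.$$
\end{thm}

\begin{proof}
By Lemmas \ref{lem:norm} and \ref{lem:kernel}, $\rho$ takes values in these groups, and the graphs map to generators. Suppose $\rho(\alpha)=0$.

First let $k$ be infinite, and fix a prime $\ell$. Take a finite normal extension of $F$ containing the residue fields of all points in a representative of $\alpha$. In its maximal separable subextension, let $F'$ be the fixed field of an $\ell$-Sylow subgroup. The pull-back $\alpha_{F'}$ is a combination of classes $[a]_L$ in which $L/F'$ is a tower of extensions of prime degree: separable ones of degree $\ell$, followed by purely inseparable ones. Applying Lemmas \ref{lem:prime} and \ref{lem:monogenic} at each step of the tower shows that $\alpha_{F'}$ is a combination of graphs. By Proposition \ref{prop:relations} it vanishes. So $\alpha$ is killed by $[F':F]$, which is prime to $\ell$. As $\ell$ was arbitrary, $\alpha=0$.

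If $k$ is finite, let $k_\infty$ be its $\mathbb Z_\ell$-extension. By the first case, $\alpha$ vanishes over the henselian discrete valuation ring $A\otimes_kk_\infty$. The bounding curves are defined over a finite layer, so a power of $\ell$ kills $\alpha$. Two choices of $\ell$ give $\alpha=0$.
\end{proof}

\begin{remk}\label{remk:compare}
Two steps of \cite{P} cannot be reused as they stand. The curve $(x,1-x,\frac{a-x}{1-x})$, used for the Steinberg relation in \cite[\S4.1]{P}, is not a $\dd$-cycle, because its closure meets $y_1=y_2=\infty$. Also, the triangular equations of \cite[\S5.3]{P} need not exist. For $Z$ given by $(1+t^{4/3},1+t^{5/3})$, the special fiber of $\overline Z$ is $\Spec k[u,w]/(u,w)^2$, which two equations do not cut out.
\end{remk}

\section{Congruences and the geometric presentations}\label{sec:presentation}

\subsection{Residues}
Let $\kappa$ be a field, $O\subset\kappa[[z]]$ the henselization of $\kappa[z]_{(z)}$, and $E=O[1/z]$. Then
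\begin{equation}\label{eqn:split}
E=z^{-1}\kappa[z^{-1}]\oplus\kappa\oplus zO,\qquad
\Omega^q_E=E\otimes_\kappa\bigl(\Omega^q_\kappa\oplus d\log z\wedge\Omega^{q-1}_\kappa\bigr).
\end{equation}
The residue $\res:\Omega^q_E\to\Omega^{q-1}_\kappa$ kills $E\otimes\Omega_\kappa^q$ and sends $f\,d\log z\wedge\eta$ to $f_0\eta$, where $f_0$ is the constant term of $f$. It anticommutes with $d$. In characteristic $p$ it commutes with $C^{-1}$, and hence with $C$ on closed forms.

\begin{lem}\label{lem:forms}
Let $k$ be a finitely generated field and $\kappa=k(u)$, with $u$ an indeterminate. Let $q,i\geq1$, $s=s(i)$, $D\in\{B,Z\}$ and $\omega\in\Omega^q_k$. If $\res(h^i\phi(\omega))\in D_s$ for all $h\in E^\times$ and all embeddings $\phi:k\to E$, then $\omega\in D_s$.
\end{lem}

\begin{proof}
Write $i=Pj$ with $P=p^s$. The $j$-th powers generate $E$ additively, since they span a subring containing $1+zO$ and $z^{-j}$. Hence $\res(g^P\phi(\omega))\in D_s$ for all $g\in E$.

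Choose a separating transcendence basis $(x_a)$ of $k$ over the prime field. By Hensel's lemma, any substitution $x_a\mapsto x_a+e_a$ with $e_a\in zO$ extends to an embedding $\phi:k\to O$ that reduces to the inclusion $k\subset\kappa$.

Let $s=0$. Only $D=B$ needs proof. Substitute $x_a\mapsto x_a+z$ for a single $a$. Then $\res(z^{-1}\phi(\omega))$ is the contraction of $\omega$ with $\partial/\partial x_a$. All these contractions vanish, so $\omega=0$.

Let $s\geq1$. Forms in $D_s$ are closed, so $\res(g^P\phi(d\omega))=0$. Write $d\omega=\sum_J c_J\,dx_J$, where $|J|=q+1\geq2$. Given $J$, choose $a\neq b$ in $J$ and substitute
$$x_a\mapsto x_a+z,\qquad x_b\mapsto x_b+uz^{P-1}.$$
The coefficient of $du\wedge dx_{J\setminus\{a,b\}}$ in $\res(z^{-P}\phi(d\omega))$ is $\pm c_J$. Thus $d\omega=0$. Now
$$\res\bigl(g^{P/p}\phi(C\omega)\bigr)=C\res\bigl(g^P\phi(\omega)\bigr)\in D_{s-1}$$
for all $g$ and $\phi$, so $C\omega\in D_{s-1}$ by induction on $s$.
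\end{proof}

There is also a residue in Quillen $K$-theory. Put $O_N=O[t]/(t^N)$. Compose the boundary map of the localization $O_N\to E_N$ with the push-forward to $\kappa_N$ of perfect complexes supported on $z=0$. This gives $\Res:K_n(E_N)\to K_{n-1}(\kappa_N)$. With a suitable sign convention,
\begin{equation}\label{eqn:Res}
\Res\beta=0,\qquad
\Res(\{z\}\beta)=\begin{cases}\beta|_{z=0}&\text{for }\beta\in K_*(O_N),\\ \beta|_{z=\infty}&\text{for }\beta\in K_*(\kappa_N[z^{-1}]),\end{cases}
\end{equation}
where the first equation holds for both kinds of $\beta$. For $O_N$, this is because the boundary map is $K_*(O_N)$-linear and sends $\{z\}$ to $[O_N/z]$. The other case follows by symmetry, since the residues at $0$ and $\infty$ of a class in $K_*(\kappa_N[z^{\pm1}])$ add up to zero. To see this, use the localization sequence of $\mathbb G_m\subset\PP^1_{\kappa_N}$ and push forward to $\kappa_N$.

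\subsection{From Milnor to Quillen $K$-theory}

\begin{prop}\label{prop:inject}
If $k$ is infinite, $K^M_n(k_N,(t))\to K_n(k_N)$ is injective.
\end{prop}

\begin{proof}
We use induction on $n$, for all infinite fields at once. Theorem \ref{thm:Kerz} covers $n\leq2$, so let $n\geq3$. By Lemma \ref{lem:kernel} for $k[[t]]$, the source is $V^1/V^N$. It is filtered by
$$V^1\supset U^2\supset V^2\supset\dots\supset U^N\supset V^N.$$
By Theorem \ref{thm:gr}, each graded quotient has the form $\Omega^q/D_{s(i)}$ with $q\geq1$. These vanish if $k$ is algebraic over a finite field. Otherwise, by a filtered colimit, we may assume that $k$ is finitely generated. Put $\kappa=k(u)$.

Call a generator $\{b_1,\dots,b_q\}\varepsilon(f)$ over $E$ \emph{standard} if $b_1\in\kappa^\times\cup\{z\}$, the other $b_j$ lie in $\kappa^\times$, and $f$ lies in one of the three summands of $E$ in \eqref{eqn:split}. Standard elements generate each graded quotient for $E$. By \eqref{eqn:DS}, the image of $\varepsilon(f)$ in $K_*(E_N)$ is a symbol of units of $\kappa_N[f]$, given by a formula that becomes trivial at $f=0$. So \eqref{eqn:Res} shows that, for a standard element,
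\begin{equation}\label{eqn:standard}
\Res\bigl(\{b_1,\dots,b_q\}\varepsilon(f)\bigr)=\begin{cases}\{b_2,\dots,b_q\}\varepsilon(f)&\text{if $b_1=z$ and $f\in\kappa$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
This is the same rule that defines $\res$ on forms.

Suppose that $\xi\neq0$ lies in the kernel. Let $\omega\in\Omega^q_k\setminus D_{s(i)}$ represent its leading term. Given $\phi:k\to E$ and $h\in E^\times$, map $k_N\to E_N$ by $\phi$ and $t\mapsto ht$. The image $\xi'$ of $\xi$ lies in the same step of the filtration, where its class is $h^i\phi(\omega)$. Write $\xi'$ as a combination of standard elements of this step and later steps. Applying the right side of \eqref{eqn:standard} to each term gives $\xi''\in K^M_{n-1}(\kappa_N,(t))$, in the same step, with class $\res(h^i\phi(\omega))$.

The image of $\xi''$ in Quillen $K$-theory is $\Res\xi'=0$. By induction $\xi''=0$, so $\res(h^i\phi(\omega))\in D_{s(i)}$. This holds for all $\phi$ and $h$, contradicting Lemma \ref{lem:forms}.
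\end{proof}

\subsection{Commuting matrices and the comparison isomorphisms}
Let $\Lambda=\mathbb Z[y_1^{\pm1},\dots,y_n^{\pm1}]$. Let $M$ be an $A\otimes\Lambda$-module that is finite free over $A$; in a basis, this is an $n$-tuple of commuting invertible matrices. Let $[M]\in\CH^n_\dd(X,n)$ be the class of the cycle of $M\otimes_AF$ on $\square^n_F$. Write $\rho_N$ for $\rho$ followed by the reduction to $\hK_n(k_N)$.

\begin{prop}\label{prop:congruence}
The class $\rho_N[M]$ depends only on the module $M/t^N$. It vanishes if $M/t^N$ has a finite filtration by submodules such that each graded piece is free over $k_N$ and is killed by some $y_i-1$.
\end{prop}

\begin{proof}
For $n=1$ we have $\rho[M]=\det(y_1\mid M)$, and the claims are clear. For $n\geq2$ and $k$ finite, the target is zero. So let $k$ be infinite. By Proposition \ref{prop:inject}, it suffices to prove the claims for the images of $\rho_N[M]$ in $K^M_n(k)$ and in $K_n(k_N)$.

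As $A$ is henselian, $M=\bigoplus_wM_w$, where $w$ runs over the support of $M/t$ in $\mathbb G^n_{m,k}$. By Lemma \ref{lem:norm}, the image in $K^M_n(k)$ is
$$\sum_w\frac{\dim_k(M_w/t)}{[k(w):k]}\,\Nm_{k(w)/k}\{y_1(w),\dots,y_n(w)\}.$$
This depends only on $M/t$, and it vanishes if each $w$ has a coordinate equal to $1$.

For any ring $R$ and any $R\otimes\Lambda$-module $M'$ that is finite free over $R$, let $\tau(M')\in K_n(R)$ be the image of $\{y_1,\dots,y_n\}\in K_n(\Lambda)$ under the exact functor $-\otimes_\Lambda M'$ on projective modules. The class $\tau$ commutes with base change in $R$ and is additive in short exact sequences. It vanishes if some $y_i$ acts as $1$, since the functor then factors through $\Lambda/(y_i-1)$.

A composition series of $M\otimes_AF$ shows that $\tau(M\otimes_AF)$ is the sum of the transfers of the symbols $\{y_1(x),\dots,y_n(x)\}$ over the points $x$ of its support, with multiplicities. By \S\ref{sec:Quillen}, the image of $\rho[M]$ equals $\tau(M)$ in $K_n(F)$, and hence in $K_n(A)$. So its image in $K_n(k_N)$ is $\tau(M/t^N)$, and both claims follow.
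\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $N=m+1$, and let $\mathcal N_*\subset\CH^n_*(X,n)$ be the kernel of the map to $\CH^n_*(X/N,n)$. An integral cycle $Z$ has class $[\mathcal O(\overline Z)]$. So Proposition \ref{prop:congruence} and Lemma \ref{lem:kernel} give $\rho(\mathcal N_*)\subset V^N$.

Conversely, let $c\in1+I^N$ and $a_2,\dots,a_n\in A^\times\setminus\{1\}$. The graphs
$$[c(1+t),a_2,\dots,a_n]\quad\text{and}\quad[1+t,a_2,\dots,a_n]$$
are $\vv$-cycles whose closures agree modulo $t^N$, and $\rho$ sends their difference to $\{c,a_2,\dots,a_n\}$. Hence $\rho(\mathcal N_*)=V^N$. Theorem \ref{thm:untruncated} now gives
\begin{align*}
\CH^n_\dd(X/N,n)&\simeq\hK_n(A)/V^N=\hK_n(k_N),\\
\CH^n_\vv(X/N,n)&\simeq V^1/V^N=\hK_n(k_N,(t)).
\end{align*}

By Proposition \ref{prop:congruence} with $r$ in place of $N$, the regulator maps cycles of order $\geq r$ into $V^r$. The graphs among them map to generators of $V^r$. So the second isomorphism identifies $\CH^n_{\vv,\geq r}(X/N,n)$ with $V^r/V^N=\hK_n(k_N,(t^r))$.
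\end{proof}

\begin{remk}\label{remk:algebras}
In \cite[\S3.7]{P}, congruence is also expressed by pairs of coherent algebras that are isomorphic modulo $t^N$, and the comparison there treats these algebras as finite and flat over $A$. Proposition \ref{prop:congruence} applies to such pairs, after discarding the local factors whose closed point lies on a proper face; these factors contribute no cycle. So the theorem holds for that definition too.
\end{remk}

\section{The norms for the truncated polynomial rings}

\begin{proof}[Proof of Corollary \ref{cor:norm}]
Take $A=k[[t]]$ and $A'=k'[[t]]$, with fraction fields $F$ and $F'$. For $a\in(A'^\times)^n$, let $M$ be $A'$ with $y_i$ acting as $a_i$. Then $\Nm_{F'/F}\{a\}=\rho[M]$ lies in $\hK_n(A)$. If some $a_i\in1+t^rA'$, it lies in $V^r$ by Proposition \ref{prop:congruence}. By Lemma \ref{lem:kernel}, $\Nm_{F'/F}$ therefore descends to $\hK_n(k'_{m+1})\to\hK_n(k_{m+1})$ and preserves the relative groups. These maps are transitive because the norms of fields are. Under Theorem \ref{thm:main} they are the push-forwards of cycles.
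\end{proof}

\end{document}
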